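\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\dist}{dist}
\newcommand{\one}{\mathbf 1}
\newcommand{\sA}{\mathscr A}
\newcommand{\sC}{\mathscr C}
\newcommand{\sN}{\mathscr N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\tpsi}{\tilde\psi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Paraproducts via a sharp maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frey proved that the paraproduct associated to a sectorial operator $L$, with symbol in $BMO_L(X)$, is bounded on $L^2(X)$, from $L^p(X)$ to $H^p_L(X)$ for $2<p<\infty$, and from $L^\infty(X)$ to $BMO_L(X)$. We give a short proof under the same hypotheses, starting from the definitions of these spaces. It rests on two pointwise inequalities between a sharp maximal function and the Carleson functional, and on one stopping time argument. It needs no atomic or molecular decomposition, no interpolation of function spaces and no $H^1$--$BMO$ duality theorem.
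\end{abstract}

\tableofcontents

\section{Introduction and main results}

In the $T(1)$ theorem of David and Journ\'e \cite{DJ}, a paraproduct supplies a bounded operator that sends $1$ to a prescribed $BMO$ function. Bernicot \cite{B} adapted paraproducts to semigroups with pointwise kernel bounds. Frey \cite{F} did so for semigroups $e^{-tL}$ that satisfy only Davies--Gaffney estimates, and her construction is used in the $T(1)$ theorem of \cite{FK}. For an operator $L$ of order $2m$ on a space of homogeneous type $X$ of dimension $n$, it reads
\begin{equation}\label{para}
 \Pi_bf=\int_0^\infty\tpsi(t^{2m}L)\big[\psi(t^{2m}L)b\cdot A_te^{-t^{2m}L}f\big]\,\frac{dt}t ,
\end{equation}
where $A_t$ averages over balls of radius $t$. The purpose of this article is to simplify the proof of her main theorem, \cite[Theorems 1.1 and 4.2]{F}. Notation and hypotheses are recalled in Sections 2 and 3.

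\begin{Theorem}[Frey]\label{main}
Assume \textup{(H1)} and \textup{(H2)}. Let $\alpha>0$, $\beta>\frac n{4m}$, $\psi\in\Psi_{\beta,\alpha}$ and $b\in BMO_L(X)$.

\textup{(i)} If \textup{(H3)} holds and $\tpsi\in\Psi$, then $\|\Pi_bf\|_2\lesssim\|b\|_{BMO_L}\|f\|_2$.

\textup{(ii)} If $\tpsi\in\Psi_{\alpha,\beta}$ and $2<p\le\infty$, then $\|\Pi_bf\|_{H^p_L}\lesssim\|b\|_{BMO_L}\|f\|_p$, where $H^\infty_L(X)$ stands for $BMO_L(X)$.
\end{Theorem}

The proof in \cite{F}, the only one we know in this generality, draws on three results from the theory of Hardy spaces associated to operators:
\begin{itemize}
\item the Carleson measure estimate for $BMO_L$ \cite[Proposition 4.13]{HMM};
\item the independence of $H^p_L$ of the defining square function \cite[Corollary 4.21]{HMM};
\item the duality between $H^1_{L^*}$ and $BMO_L$ \cite{HM,DL}.
\end{itemize}
That theory is built on atomic and molecular decompositions and on interpolation of tent spaces. The proof also uses Carleson's embedding theorem, two duality theorems for tent spaces, and the $L^p$ comparison of the conical and Carleson functionals from \cite{CMS}.

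We replace all of this by three inequalities, each with a short direct proof:
\begin{equation}\label{three}
\begin{gathered}
 \sC(Q_\psi u)\lesssim u^\sharp,\qquad (\pi_{\tpsi}F)^\sharp\lesssim\sC F,\\
 \iint|HPG|\,\frac{d\mu\,dt}t\lesssim\int_X\sC H\cdot\sN P\cdot\sA G\,d\mu .
\end{gathered}
\end{equation}
Here $u^\sharp$ is a sharp maximal function, $Q_\psi$ and $\pi_{\tpsi}$ are the analysis and synthesis maps of the functional calculus, and $\sC,\sN,\sA$ are the Carleson, non-tangential and conical functionals. The saving comes from the fact that the first two inequalities hold at every point, so that they can be composed. The first is then used twice. Applied to the symbol $b$, it is the Carleson measure estimate. Applied to the output of $\pi_{\tpsi}$, it changes the square function. Part (ii) thus follows from estimates in which $p$ plays no role.

\begin{Theorem}\label{pointwise}
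In the situation of Theorem \ref{main}\textup{(ii)}, let $f\in L^p(X)$ and $\Phi=\cM_2(b^\sharp\cdot\cM_2f)$. Then
\[
 (\Pi_bf)^\sharp\lesssim\Phi\quad\text{on }X,\qquad
 |\ip{\Pi_bf,g}|\lesssim\int_X\Phi\cdot\cS g\,d\mu
\]
for all $g\in L^2(X)$ for which the last integral is finite. Here $\cS$ is the square function that defines the Hardy spaces of $L^*$.
\end{Theorem}

The closest earlier work is Section 6 of Hofmann, Mayboroda and McIntosh \cite{HMM}. Following Fefferman and Stein \cite{FS} and Martell \cite{Ma}, they characterize $H^p_L$, $p>2$, by a sharp maximal function when $L$ is a divergence form operator on $\mathbb R^n$. Our sharp function is a variant of theirs in which the ball may be larger than the scale of the semigroup. The stopping time behind the third inequality is that of \cite{FS,CMS}. For the corresponding product estimate in tent spaces see \cite{CV}, and for another pointwise approach to tent spaces see \cite{Le}. Further sources are indicated where they are used. The individual techniques are therefore classical. Our contribution is the reduction of Theorem \ref{main} to \eqref{three}, with proofs of the two pointwise bounds for the full range $\beta>\frac n{4m}$.

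Section 2 contains the assumptions, the stopping time argument and an off-diagonal estimate. Section 3 proves the two pointwise inequalities, and Section 4 deduces the theorems. The only results used without proof are the Hardy--Littlewood maximal theorem, the two-constants theorem, and the $L^2$ theory of the functional calculus stated in Section 2.1. We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $X$, $L$, the exponents and the functions $\psi,\tpsi$.

\section{Preliminaries}

Let $(X,d)$ be a metric space with a Borel measure $\mu$, $\mu(X)=\infty$, such that the volumes $V(x,r)=\mu(B(x,r))$ of open balls are finite and satisfy
\[
 V(x,sr)\lesssim s^nV(x,r),\qquad s\ge1 .
\]
For a ball $B$, let $S_0(B)=B$ and $S_j(B)=2^jB\setminus2^{j-1}B$ for $j\ge1$. The mean of $f$ over $B(x,t)$ is $A_tf(x)$. We put $\cM_qf=(\cM|f|^q)^{1/q}$, where $\cM$ is the uncentered maximal operator. By the maximal theorem, $\cM_q$ is bounded on $L^p(X)$ for $q<p\le\infty$. Pairings $\ip{\cdot,\cdot}$ are conjugate-linear in the second entry, and dual spaces are understood accordingly.

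\subsection{Holomorphic functional calculus}

Our first assumption is the following.
\begin{description}
\item[(H1)] $L$ is injective and sectorial of angle $\omega<\pi/2$ on $L^2(X)$, and has a bounded $H^\infty$-functional calculus.
\end{description}
Fix $\sigma\in(\omega,\pi/2)$ and let $\Sigma=\{z\ne0:|\arg z|<\sigma\}$. The class $\Psi_{\alpha,\beta}$ consists of the holomorphic functions on $\Sigma$ with $|\varphi(z)|\le C\min(|z|^\alpha,|z|^{-\beta})$, and $\Psi$ is the union of these classes over $\alpha,\beta>0$. For $\varphi\in\Psi$ and $\omega<\theta<\sigma$,
\begin{equation}\label{cauchy}
 \varphi(L)=\frac1{2\pi i}\int_{|\arg\zeta|=\theta}\varphi(\zeta)(\zeta-L)^{-1}\,d\zeta .
\end{equation}
We equip $X_+=X\times(0,\infty)$ with the measure $d\lambda=d\mu(y)\,dt/t$ and write
\[
 \varphi_t=\varphi(t^{2m}L),\qquad Q_\varphi u(y,t)=\varphi_tu(y),\qquad Q'_\varphi g(y,t)=\varphi_t^*g(y),
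\]
where $m$ is the parameter in (H2) below.

We use the following standard consequences of (H1), see \cite{Mc}. For bounded holomorphic $\eta$ one has $\|\eta(L)\|\lesssim\sup_\Sigma|\eta|$. For $\varphi\in\Psi$ the maps $Q_\varphi,Q'_\varphi:L^2(X)\to L^2(X_+)$ are bounded (\emph{quadratic estimates}). If $\varphi,\chi\in\Psi$ and $\int_0^\infty\varphi(t^{2m})\chi(t^{2m})\frac{dt}t=1$, then
\begin{equation}\label{calderon}
 \ip{u,g}=\int_{X_+}Q_\varphi u\cdot\overline{Q'_\chi g}\,d\lambda,\qquad u,g\in L^2(X).
\end{equation}

\subsection{Cones and Carleson boxes}

Let $\Gamma(x)=\{(y,t):d(x,y)<t\}$ and $T(x,R)=B(x,R)\times(0,R)$. For measurable $F$ on $X_+$ put $\sN F(x)=\sup_{\Gamma(x)}|F|$ and
\[
 \sA F(x)=\Big(\int_{\Gamma(x)}|F|^2\frac{d\lambda}{V(y,t)}\Big)^{1/2},\qquad
 \sC F(x)=\sup_{R>0}\frac{\|\one_{T(x,R)}F\|_2}{V(x,R)^{1/2}} .
\]
Using $V(x,t)$ in place of $V(y,t)$, as in \cite{F}, changes $\sA F$ by a bounded factor. By Fubini's theorem and the triangle inequality,
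\begin{equation}\label{support}
 \|\sA F\|_2=\|F\|_2,\qquad \sA(\one_{T(x,R)}F)=0\ \text{ outside }B(x,2R).
\end{equation}

The next lemma is the stopping time argument of \cite{FS,CMS}, with one additional factor carried along.

\begin{Lemma}\label{stop}
For measurable functions $H,P,G$ on $X_+$,
\[
 \int_{X_+}|HPG|\,d\lambda\lesssim\int_X\sC H\cdot\sN P\cdot\sA G\,d\mu .
\]
\end{Lemma}

\begin{proof}
Let $a(x,t)=\sA(\one_{X\times(0,t)}H)(x)^2$. For every $x\in B(y,t)$, the set $B(y,2t)\times(0,t)$ lies in $T(x,3t)$. Hence Fubini's theorem and doubling give a constant $K$ with
\[
 \int_{B(y,t)}a(x,t)\,d\mu(x)\le\int_{B(y,2t)\times(0,t)}|H|^2\,d\lambda\le KV(y,t)\inf_{B(y,t)}(\sC H)^2 .
\]
Let $\Gamma'(x)=\{(y,t)\in\Gamma(x):a(x,t)\le2K\,\sC H(x)^2\}$. By Chebyshev's inequality, each $(y,t)$ belongs to $\Gamma'(x)$ for a set of $x$ of measure at least $V(y,t)/2$. Therefore
\[
 \int_{X_+}|HPG|\,d\lambda\le2\int_X\int_{\Gamma'(x)}|HPG|\,\frac{d\lambda}{V(y,t)}\,d\mu(x).
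\]
As $a(x,\cdot)$ is nondecreasing and left continuous, $\sA(\one_{\Gamma'(x)}H)(x)^2\le2K\,\sC H(x)^2$. In the inner integral, bound $|P|$ by $\sN P(x)$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Off-diagonal assumptions on the operator}

We always assume (H1) and (H2). Assumption (H3) enters only in Theorem \ref{main}(i), and is the half of hypothesis (H3) of \cite{F} that is required there.
\begin{description}
\item[(H2)] There are $C,c>0$ such that for all open $Y,Z\subseteq X$ and $t>0$,
\[
 \|\one_Ye^{-tL}\one_Z\|\le C\exp\Big[-\Big(\frac{\dist(Y,Z)^{2m}}{ct}\Big)^{\frac1{2m-1}}\Big].
\]
\item[(H3)] There are $q\in(1,2)$ and $\eps>0$ such that for all balls $B=B(y,t)$ and $j\ge0$,
\begin{equation}\label{Lq}
 \|e^{-t^{2m}L}\one_{S_j(B)}f\|_{L^2(B)}\lesssim2^{-j(\frac nq+\eps)}\mu(B)^{\frac12-\frac1q}\|f\|_{L^q(S_j(B))}.
\end{equation}
\end{description}
Passing to neighbourhoods extends (H2) to measurable sets. In particular, (H2) implies \eqref{Lq} with $q=2$.

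We need the following homogeneous form of a well-known estimate, compare \cite[Lemma 2.28]{HMM}.

\begin{Lemma}\label{off}
Let $\gamma>0$. If $\varphi\in\Psi$ and $|\varphi(z)|\le|z|^\gamma$ on $\Sigma$, then
\[
 \|\one_Y\varphi(L)\one_Z\|\le C_\gamma\dist(Y,Z)^{-2m\gamma}
\]
for all measurable $Y,Z\subseteq X$, with $C_\gamma$ independent of $\varphi$. The same holds for $\varphi(L)^*$.
\end{Lemma}

\begin{proof}
Let $\rho=\dist(Y,Z)^{2m}>0$, take unit vectors $u\in L^2(Z)$, $v\in L^2(Y)$, and fix $\omega<\theta'<\theta<\sigma$. The function $h(\zeta)=\zeta\ip{(\zeta-L)^{-1}u,v}$ is holomorphic and uniformly bounded for $\theta'\le|\arg\zeta|\le\pi$. By (H2), for every $N>0$,
\[
 |h(-s)|\le s\int_0^\infty e^{-s\tau}|\ip{e^{-\tau L}u,v}|\,d\tau\le C_N(s\rho)^{-N},\qquad s>0 .
\]
The two-constants theorem \cite[Section 4.3]{R} states that a holomorphic function bounded by $1$ in a sector, and by $a\le 1$ on a boundary arc whose harmonic measure at $\zeta$ is $\kappa$, is bounded by $a^\kappa$ at $\zeta$. In the sector $\theta'<\pm\arg\zeta<\pi$, the harmonic measure $\kappa>0$ of $(-\infty,-s)$ at $se^{\pm i\theta}$ does not depend on $s$. Thus $|h(se^{\pm i\theta})|\lesssim\min(1,(s\rho)^{-\kappa N})$. With $\kappa N>\gamma$, formula \eqref{cauchy} gives
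\[
 |\ip{\varphi(L)u,v}|\lesssim\int_0^\infty s^\gamma\min(1,(s\rho)^{-\kappa N})\,\frac{ds}s\lesssim\rho^{-\gamma}.
\]
For the adjoint, exchange $Y$ and $Z$.
\end{proof}

\section{Hardy and BMO spaces via a sharp function}

Fix any integer $M>\frac n{4m}$ and put $D_r=(I-e^{-r^{2m}L})^M$. Lowering $\beta$ enlarges both $\Psi_{\alpha,\beta}$ and $\Psi_{\beta,\alpha}$, so we may assume $\frac n{4m}<\beta\le M$. Let $\delta=\beta-\frac n{4m}$.

\subsection{The spaces $H^p_L(X)$ and $BMO_L(X)$}

We recall the definitions used in \cite{F}. Let $\chi(z)=ze^{-z}$ and $\cS g=\sA Q'_\chi g$. For $1\le p\le2$, the space $H^p_{L^*}(X)$ is the completion of $\{g\in L^2(X):\cS g\in L^p(X)\}$ in the norm $\|\cS g\|_p$. For $2<p<\infty$, the space $H^p_L(X)$ is by definition the dual of $H^{p'}_{L^*}(X)$.

Fix a ball $B^\circ=B(x_0,1)$. For $\eps>0$ let $W_\eps\subseteq L^2(X)$ be the space with norm
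\[
 \|w\|_{W_\eps}=\sup_{j\ge0}2^{j\eps}\mu(2^jB^\circ)^{1/2}\|w\|_{L^2(S_j(B^\circ))}.
\]
The test space $\cT_\eps$ consists of the functions $g=(L^*)^M\nu$ for which the norm $\sum_{k=0}^M\|(L^*)^k\nu\|_{W_\eps}$ is finite, and $\cE_M(L)=\bigcap_{\eps>0}\cT_\eps'$. This space contains $L^2(X)$.

By (H2), the operators $e^{-sL^*}$ are bounded on $W_\eps$, uniformly for bounded $s$. Since $I-e^{-\tau L^*}=L^*\int_0^\tau e^{-sL^*}ds$, it follows that $D_r^*:W_\eps\to\cT_\eps$ is bounded. So for $u\in\cE_M(L)$ there is a function $D_ru\in L^2_{\rm loc}(X)$ such that, for any $x\in X$,
\begin{equation}\label{Dr}
 \ip{u,D_r^*w}=\lim_{\rho\to\infty}\int_{B(x,\rho)}D_ru\cdot\overline w\,d\mu,\qquad w\in W_\eps .
\end{equation}
Indeed, for $w$ of bounded support this defines $D_ru$, and in general $\one_{B(x,\rho)}w\to w$ in $W_{\eps/2}$. The space $BMO_L(X)$ consists of the $u\in\cE_M(L)$ with
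\[
 \|u\|_{BMO_L}=\sup_{x\in X,\,r>0}\big(A_r|D_ru|^2(x)\big)^{1/2}<\infty .
\]

We define the sharp function of $u\in\cE_M(L)$ by
\[
 u^\sharp(x)=\sup_{0<r\le R}\big(A_R|D_ru|^2(x)\big)^{1/2}.
\]
For $r\le R$ and $h\ge0$, Fubini's theorem and doubling give $\int_{B(x,R)}h\,d\mu\lesssim\int_{B(x,2R)}A_rh\,d\mu$. Hence
\begin{equation}\label{bmo}
 \|u\|_{BMO_L}\le\sup_Xu^\sharp\lesssim\|u\|_{BMO_L}.
\end{equation}

Both pointwise inequalities use the same dilates of a ball $B=B(x,R)$. Put $r_j=2^{j/2m}R$ and $B_j=B(x,2r_j)$ for $j\ge0$. Then
\begin{equation}\label{geom}
 \dist(B,X\setminus B_j)\ge r_j,\qquad 2^{-j\beta}\mu(B_j)^{1/2}\lesssim2^{-j\delta}\mu(B)^{1/2}.
\end{equation}

\subsection{The Carleson functional controls the sharp function}

For $\tpsi\in\Psi$ we interpret $\pi_{\tpsi}F=\int_0^\infty\tpsi_tF(\cdot,t)\frac{dt}t$ weakly:
\begin{equation}\label{pi}
 \ip{\pi_{\tpsi}F,g}=\int_{X_+}F\cdot\overline{Q'_{\tpsi}g}\,d\lambda
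\end{equation}
for those $g\in L^2(X)$ for which the integral converges absolutely. By the quadratic estimates, $\pi_{\tpsi}:L^2(X_+)\to L^2(X)$ is bounded. The following computation is a form of the usual estimate for the square function of a molecule, compare \cite{HM}.

\begin{Lemma}\label{shell}
Let $\tpsi\in\Psi_{\alpha,\beta}$, $B=B(x,R)$ and $v\in L^2(B)$. Let $\eta$ be holomorphic on $\Sigma$ with $|\eta(z)|\le\min(1,|R^{2m}z|^\beta)$, and put $G=Q'_{\tpsi}\eta(L)^*v$. Then, for all measurable $F$,
\[
 \int_{X_+}|FG|\,d\lambda\lesssim\sC F(x)\,\mu(B)^{1/2}\|v\|_2,\qquad
 \|\sA G\|_1\lesssim\mu(B)^{1/2}\|v\|_2 .
\]
\end{Lemma}

\begin{proof}
Let $T_j=T(x,2r_j)$, $G_0=\one_{T_0}G$ and $G_{j+1}=\one_{T_{j+1}\setminus T_j}G$. The quadratic estimates give $\|G_0\|_2\lesssim\|v\|_2$. A point $(y,t)\notin T_j$ has $t\ge2r_j$ or $y\notin B_j$. In the first case we use $|\tpsi(t^{2m}z)\eta(z)|\lesssim(R/t)^{2m\beta}$. In the second we use $|\tpsi(t^{2m}z)\eta(z)|\lesssim t^{2m\alpha}R^{2m\beta}|z|^{\alpha+\beta}$ and Lemma \ref{off}. This yields
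\[
 \|G_{j+1}\|_2^2\lesssim\bigg[\int_{2r_j}^\infty\Big(\frac Rt\Big)^{4m\beta}\frac{dt}t
 +\Big(\frac R{r_j}\Big)^{4m\beta}\int_0^{2r_j}\Big(\frac t{r_j}\Big)^{4m\alpha}\frac{dt}t\bigg]\|v\|_2^2
 \lesssim2^{-2j\beta}\|v\|_2^2 .
\]
By \eqref{geom}, $\sum_j\mu(B_j)^{1/2}\|G_j\|_2\lesssim\mu(B)^{1/2}\|v\|_2$. Both claims now follow from the Cauchy--Schwarz inequality, the first because $\|\one_{T_j}F\|_2\le\mu(B_j)^{1/2}\sC F(x)$, the second because of \eqref{support}.
\end{proof}

\begin{Cor}\label{synthesis}
If $\tpsi\in\Psi_{\alpha,\beta}$ and $\sC F(x)<\infty$, then $\pi_{\tpsi}F\in\cE_M(L)$ and
\[
 (\pi_{\tpsi}F)^\sharp(x)\lesssim\sC F(x).
\]
\end{Cor}

\begin{proof}
A test function $g=(L^*)^M\nu\in\cT_\eps$ equals $\eta(L)^*w$, where $\eta(z)=z^M(1+z)^{-M}$ and $w=(I+L^*)^M\nu\in W_\eps$. Apply Lemma \ref{shell} to $v=\one_{S_j(B^\circ)}w$ with $R=2^j+d(x,x_0)$. The resulting bound is $C_x2^{-j\eps}\sC F(x)\|g\|_{\cT_\eps}$, which is summable in $j$. Thus $\pi_{\tpsi}F\in\cE_M(L)$.

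For $r\le R$, Lemma \ref{shell} with $\eta(z)=2^{-M}(1-e^{-r^{2m}z})^M$ gives
\[
 |\ip{D_r\pi_{\tpsi}F,v}|\lesssim\sC F(x)V(x,R)^{1/2}\|v\|_2,\qquad v\in L^2(B(x,R)),
\]
which is the asserted inequality.
\end{proof}

\subsection{The sharp function controls the Carleson functional}

Let $\psi\in\Psi_{\beta,\alpha}$ and $u\in\cE_M(L)$. We first say what $\psi_tu$ means. If $v\in L^2(X)$ has bounded support, then $\psi_t^*v\in W_{2m\delta}$ by Lemma \ref{off}. So $\ip{\psi_tD_ru,v}=\ip{u,D_r^*\psi_t^*v}$ defines $\psi_tD_ru\in L^2_{\rm loc}(X)$, and we set
\begin{equation}\label{def}
 \psi_tu=\lim_{r\to\infty,\ r^{2m}\in2^{\mathbb Z}}\psi_tD_ru\qquad\text{in }L^2_{\rm loc}(X).
\end{equation}
For $u\in L^2(X)$ this is the ordinary meaning, because $D_r\to I$ strongly. For $u\in BMO_L(X)$ it agrees with the definition by duality, see Remark \ref{consistent}.

The next proof imitates the classical telescoping of averages over dilated balls \cite{FS}. The telescoping here comes from the identity $1-e^{-2z}=(1+e^{-z})(1-e^{-z})$.

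\begin{Lemma}\label{analysis}
Let $\psi\in\Psi_{\beta,\alpha}$, $u\in\cE_M(L)$ and $u^\sharp(x)<\infty$. Then the limit \eqref{def} exists for all $t>0$, and
\[
 \sC(Q_\psi u)(x)\lesssim u^\sharp(x).
\]
\end{Lemma}

\begin{proof}
By doubling it suffices to consider $B=B(x,R)$ with $R^{2m}\in2^{\mathbb Z}$. Put
\[
 E_0=(I+e^{-R^{2m}L})^M,\qquad E_k=(I+e^{-r_k^{2m}L})^M-I\quad(k\ge1).
\]
Then $E_0D_{r_0}=D_{r_1}$, and $E_kD_{r_k}=D_{r_{k+1}}-D_{r_k}$ for $k\ge1$. Split $D_{r_k}u$ into its restriction $u_{kk}$ to $B_k$ and its restrictions $u_{kj}$ to $B_j\setminus B_{j-1}$, $j>k$. By definition of the sharp function, $\|u_{kj}\|_2\le\mu(B_j)^{1/2}u^\sharp(x)$. Using \eqref{Dr} with $w=E_k^*\psi_t^*v$, $v\in L^2(B)$, we obtain, weakly in $L^2(B)$,
\begin{equation}\label{series}
 \psi_tD_{r_{N+1}}u=\sum_{k=0}^N\sum_{j\ge k}\psi_tE_ku_{kj}.
\end{equation}
Every term with $j\ge1$ satisfies
\begin{equation}\label{term}
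 \|\psi_tE_ku_{kj}\|_{L^2(B)}\lesssim\Big(\frac t{r_j}\Big)^{2m\beta}\|u_{kj}\|_2
 \lesssim\Big(\frac tR\Big)^{2m\beta}2^{-j\delta}\mu(B)^{1/2}u^\sharp(x).
\end{equation}
For $j>k$, this follows from Lemma \ref{off} and \eqref{geom}, since the holomorphic function defining $\psi_tE_k$ is $O(|t^{2m}z|^\beta)$. For $j=k\ge1$, that function is bounded on $\Sigma$ by $C|t^{2m}z|^\beta|e^{-r_k^{2m}z}|\lesssim(t/r_k)^{2m\beta}$, and (H1) applies.

For each $j$ there are $j+1$ values of $k$, and $\sum_j(j+1)2^{-j\delta}<\infty$. Hence the series \eqref{series} with $N=\infty$ converges absolutely in $L^2(B)$. As $R$ may be arbitrarily large, the limit \eqref{def} exists, and
\[
 \|\psi_tu\|_{L^2(B)}\lesssim\|\psi_tE_0u_{00}\|_2+(t/R)^{2m\beta}\mu(B)^{1/2}u^\sharp(x).
\]
Take the norm in $L^2((0,R),dt/t)$ and use the quadratic estimate for the first term. The result is $\|\one_{T(x,R)}Q_\psi u\|_2\lesssim\mu(B)^{1/2}u^\sharp(x)$.
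\end{proof}

Composing the two pointwise inequalities lets us pass from $\tpsi$ to the function $\chi$ that defines the Hardy spaces.

\begin{Cor}\label{change}
If $\tpsi\in\Psi_{\alpha,\beta}$, $g\in L^2(X)$ and $F$ is measurable, then
\[
 \int_{X_+}|F|\,|Q'_{\tpsi}g|\,d\lambda\lesssim\int_X\sC F\cdot\cS g\,d\mu .
\]
\end{Cor}

\begin{proof}
By monotone convergence we may assume $F\in L^2(X_+)$. After multiplying $F$ by a function of modulus one, the left side equals $\ip{u,g}$ with $u=\pi_{\tpsi}F\in L^2(X)$. Let $\varphi(z)=cz^Me^{-z}\in\Psi_{\beta,\alpha}$, with $c$ chosen so that \eqref{calderon} holds. Lemma \ref{stop} with $P=1$, Lemma \ref{analysis} and Corollary \ref{synthesis} give, in turn,
\[
 \ip{u,g}\lesssim\int_X\sC(Q_\varphi u)\,\cS g\,d\mu\lesssim\int_Xu^\sharp\,\cS g\,d\mu\lesssim\int_X\sC F\,\cS g\,d\mu .\qedhere
\]
\end{proof}

\begin{Remark}\label{consistent}
If $b\in BMO_L(X)$ is regarded as a functional on $H^1_{L^*}(X)$, one can also define $\ip{\psi_tb,v}=\ip{b,\psi_t^*v}$ for $v\in L^2(X)$ of bounded support. This gives the same function as \eqref{def}. Indeed, the function defining $\psi_t(I-D_r)$ is bounded by $C(t/r)^{2m\beta}\min(1,|r^{2m}z|^\beta)$. The second estimate of Lemma \ref{shell}, with $\tpsi=\chi$, shows that $\psi_t^*v\in H^1_{L^*}(X)$ and that, for large $r$,
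\[
 \|\psi_t^*v-D_r^*\psi_t^*v\|_{H^1_{L^*}}\lesssim(t/r)^{2m\beta}V(x_0,r)^{1/2}\|v\|_2\longrightarrow0 .
\]
\end{Remark}

\section{Paraproducts}

\subsection{Boundedness of paraproducts}

Let $b\in BMO_L(X)$ and $f\in L^p(X)$, $2\le p\le\infty$. In the notation above, \eqref{para} reads
\[
 \Pi_bf=\pi_{\tpsi}F,\qquad F=Q_\psi b\cdot P,\qquad P(y,t)=A_te^{-t^{2m}L}f(y).
\]
For $p>2$, the semigroup acts on $f$ by summation over annuli, which converges in $L^2_{\rm loc}(X)$ by (H2). Every pairing \eqref{pi} that occurs below converges absolutely. By dominated convergence, $\Pi_bf$ is therefore the limit of the truncated integrals used in \cite{F}, and its definition does not depend on $p$.

Both theorems follow from one local estimate.

\begin{Lemma}\label{local}
Let $q=2$, or let $q$ be the exponent in \textup{(H3)} if that assumption holds. Then
\[
 \|\one_{T(x,R)}F\|_2\lesssim\|b^\sharp\cdot\cM_qf\|_{L^2(B(x,2R))},\qquad x\in X,\ R>0 .
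\]
\end{Lemma}

\begin{proof}
We bound $P$ as in \cite[Lemma 4.4]{F}. If $x'\in B=B(y,t)$, then \eqref{Lq} and doubling give
\begin{equation}\label{NP}
 |P(y,t)|\le\mu(B)^{-1/2}\sum_{j\ge0}\|e^{-t^{2m}L}\one_{S_j(B)}f\|_{L^2(B)}\lesssim\sum_{j\ge0}2^{-j\eps}\cM_qf(x').
\end{equation}
Thus $\sN P\lesssim\cM_qf$. Let $G$ be supported in $T(x,R)$ with $\|G\|_2=1$. By Lemmas \ref{stop} and \ref{analysis} and by \eqref{support},
\[
 \int_{X_+}|FG|\,d\lambda\lesssim\int_Xb^\sharp\cdot\cM_qf\cdot\sA G\,d\mu\le\|b^\sharp\cdot\cM_qf\|_{L^2(B(x,2R))}.
\]
Take the supremum over $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pointwise}]
Lemma \ref{local} with $q=2$ gives $\sC F\lesssim\Phi$ at every point. By \eqref{bmo} and the maximal theorem,
\begin{equation}\label{Phi}
 \|\Phi\|_p\lesssim\|b\|_{BMO_L}\|f\|_p,\qquad 2<p\le\infty .
\end{equation}
In particular $\sC F$ is finite almost everywhere. The two assertions now follow from Corollaries \ref{synthesis} and \ref{change}.
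\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $R\to\infty$ in Lemma \ref{local}, with $q<2$ from (H3). Together with \eqref{bmo} this gives
\[
 \|\Pi_bf\|_2\lesssim\|F\|_2\lesssim\|b\|_{BMO_L}\|\cM_qf\|_2\lesssim\|b\|_{BMO_L}\|f\|_2 .
\]

(ii) For $p<\infty$, Theorem \ref{pointwise} and H\"older's inequality give $|\ip{\Pi_bf,g}|\lesssim\|\Phi\|_p\|\cS g\|_{p'}$ for all $g\in L^2(X)$ with $\cS g\in L^{p'}(X)$. By definition of $H^p_L(X)$, this says that $\|\Pi_bf\|_{H^p_L}\lesssim\|\Phi\|_p$, and \eqref{Phi} applies. For $p=\infty$, Corollary \ref{synthesis} shows that $\Pi_bf\in\cE_M(L)$, and \eqref{bmo} and Theorem \ref{pointwise} give
\[
 \|\Pi_bf\|_{BMO_L}\le\sup_X(\Pi_bf)^\sharp\lesssim\sup_X\Phi\lesssim\|b\|_{BMO_L}\|f\|_\infty .\qedhere
\]
\end{proof}

The H\"older argument also works for $p=\infty$. It shows directly that $\Pi_bf$ is then a bounded functional on $H^1_{L^*}(X)$, which is the form in which \cite{F} obtains the endpoint.

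\subsection{The paraproduct as an operator on the symbol}

We close with a by-product that is not needed above. Let $f\in L^\infty(X)$, $u,g\in L^2(X)$, $\psi\in\Psi_{\beta,\alpha}$ and $\tpsi\in\Psi_{\alpha,\beta}$. By \eqref{NP} we have $|P|\lesssim\|f\|_\infty$. Expanding $D_r$ and summing over annuli with (H2) gives $u^\sharp\lesssim\cM_2u$. Hence, by Corollary \ref{change} and Lemma \ref{analysis},
\[
 |\ip{\Pi_uf,g}|\lesssim\|f\|_\infty\int_{X_+}|Q_\psi u|\,|Q'_{\tpsi}g|\,d\lambda\lesssim\|f\|_\infty\int_X\cM_2u\cdot\cS g\,d\mu .
\]
So $u\mapsto\Pi_uf$ extends to a bounded map $L^p(X)\to H^p_L(X)$ for $2<p<\infty$. Since $L^*$ also satisfies (H1) and (H2), the two factors in the middle integral may exchange roles. This gives boundedness $H^p_L(X)\to L^p(X)$ for $1\le p<2$ when $\psi\in\Psi_{\alpha,\beta}$ and $\tpsi\in\Psi_{\beta,\alpha}$.

The same mapping properties appear in \cite[Theorem 4.10]{F} under different decay conditions on $\psi$ and $\tpsi$. Neither set of conditions contains the other, and we do not claim to reprove that statement.

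\end{document}
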